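\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,paralist}
\usepackage[mathscr]{eucal}

\newcommand{\X}{\mathscr{X}}
\newcommand{\HK}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eo}{\mathcal{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Neff}{\mathscr{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem*{theorem}{Main theorem}
\newtheorem{consequence}{Consequence}
\newtheorem{lemma}{Lemma}

\title{A short proof of the two-stage sampled excess risk bound\\ for distribution regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distribution regression a real label is predicted from a probability distribution that is seen only through a bag of samples. Szab\'o, Gretton, P\'oczos and Sriperumbudur proved a high-probability excess risk bound for ridge regression on the mean embeddings of the bags. Their proof adds an operator perturbation analysis to the one-stage theory of Caponnetto and De Vito. We give a short proof which needs neither. It consists of one identity, read off from the optimality condition of the estimator, and Bernstein's inequality for vector averages, whose proof is included. The original theorem is recovered with its constants. The argument also removes the lower bound on the bag size, and removes a logarithm and a factor of order $\lambda^{-2}$ from the error caused by the bags.
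\end{abstract}

\section{INTRODUCTION}

Suppose that $l$ labelled probability distributions $(x_i,y_i)$ are drawn at random, and that the learner receives $N$ points from each $x_i$ in place of $x_i$ itself. The mean embedding based ridge regression (MERR) method maps each bag to a Hilbert space and fits a ridge regressor, with parameter $\lambda$, to the embedded bags. The main theorem of \cite{szabo15} bounds the excess risk of this method explicitly in terms of $(l,N,\lambda)$. It implies, among other things, that regression with set kernels is consistent. This note is about its proof:
\begin{center}
\fbox{Can both stages of sampling be handled by a single elementary computation?}
\end{center}

\noindent\textbf{Review of existing proofs:}
The proof in \cite{szabo15} introduces the estimator that would be used if the $x_i$ were known, writes both estimators in closed form, and splits the excess risk into five terms. Three terms are taken over from the one-stage analysis of \cite{caponnetto07}. The other two need four further estimates. One of these rests on a Neumann series, which is why $N$ has to be large.

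Later work keeps the comparison with the one-stage estimator. The journal version \cite{szabo16} refines it to reach the minimax rate, again relying on \cite{caponnetto07}. Fang et al.\ \cite{fang20} use a second order operator decomposition and bound the expected error; their approach is extended to other metrics in \cite{meunier22}. The recent analysis of \cite{wang26}, for a linear outer kernel, takes a one-stage bound as a hypothesis. Closest in spirit to our argument is that of Bachoc et al.\ \cite{bachoc23}, who replace the closed forms by convexity of the empirical risk. For a Gaussian outer kernel they combine this with coupling and a near-unbiasedness condition, and then apply \cite{caponnetto07}. They obtain smaller sufficient bag sizes, which we do not attempt. For a single stage there is an elementary analysis \cite{mourtada22}, but it holds in expectation, assumes a well-specified model and has a larger bias term, so it does not supply the bounds needed here.

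Our \textbf{contribution} is a direct proof of a slightly stronger theorem. We perturb the \emph{sampling operator}, rather than the covariance operator and its inverse. The bags then affect the optimality condition only through the training residual and the norm of the estimator. These are the two quantities that ridge regression minimizes, so they are bounded without any probabilistic argument.

The ingredients have precedents. A residual term and a solution term appear in the same way in the perturbation theory of least squares \cite{wedin73}, and comparing a regularized minimizer with zero is a standard device \cite{steinwart08}. Centring at the regularized population solution and whitening by the regularized covariance are familiar from one-stage analyses \cite{smale07,caponnetto07,hsu14}; our variables $\xi^{(1)},\xi^{(2)},\xi^{(3)}$ are whitened versions of those in \cite{caponnetto07}. The concentration inequality is due to Pinelis and Sakhanenko \cite{pinelis86}, and the use of $\cosh\|\cdot\|$ to prove it follows \cite{pinelis94}.

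\section{THE DISTRIBUTION REGRESSION PROBLEM}\label{sec:problem}

\textbf{Notation:}
We keep the setting of \cite{szabo15}. Let $k$ be a kernel on a topological space $\X$, with reproducing kernel Hilbert space (RKHS) $H$. The Borel probability measures on $\X$ carry the Borel $\sigma$-algebra of the weak topology. Such a measure $x$ has mean embedding $\mu_x=\int k(\cdot,a)\,\mathrm{d}x(a)$, and $X\subseteq H$ is the set of all embeddings. Let $K$ be a kernel on $X$, with RKHS $\HK$ and feature map $\Psi(\mu)=K(\cdot,\mu)$, so that $f(\mu)=\ip{f}{\Psi(\mu)}_{\HK}$. The operator $v\otimes v$ sends $f$ to $\ip{f}{v}_{\HK}v$; its Hilbert--Schmidt norm is $\|v\|_{\HK}^2$.

\medskip\noindent\textbf{Distribution regression:}
The pairs $\bz=\{(x_i,y_i)\}_{i=1}^l$ are i.i.d.\ copies of a random pair $(x,y)$, where $x$ is a probability measure on $\X$ and $y\in\R$. Given $\bz$, points $x_{i,n}\sim x_i$ ($n=1,\dots,N$) are drawn independently, and $\hat x_i$ denotes the empirical measure of the $i$th bag. The MERR estimator, written $f^\lambda_{\hat\bz}$ in \cite{szabo15}, is
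\begin{equation}\label{eq:merr}
\hat f=\argmin_{f\in\HK}\ \frac1l\sum_{i=1}^l\big[f(\mu_{\hat x_i})-y_i\big]^2+\lambda\|f\|_{\HK}^2 .
\end{equation}
The risk of $f$ is $\Eo[f]=\E[(f(\mu_x)-y)^2]$, and $f^\lambda$ denotes the minimizer of $\Eo[f]+\lambda\|f\|_{\HK}^2$ over $\HK$.

\section{ASSUMPTIONS}\label{sec:assumptions}

The hypotheses are those of \cite{szabo15}:
\begin{compactitem}
\item $\Eo$ has a minimizer $f_{\HK}$ in $\HK$, and $|y|\le C$ almost surely.
\item $\X$ is separable, $k$ is continuous, $k(a,a)\le B_k$ on $\X$, and $X$ is a Borel subset of $H$.
\item For some $L>0$, $h\in(0,1]$ and all $\mu,\mu'\in X$,
\[
K(\mu,\mu)\le B_K,\qquad \|\Psi(\mu)-\Psi(\mu')\|_{\HK}\le L\|\mu-\mu'\|_H^h .
\]
\item $M,\Sigma>0$ are any constants for which the noise $\zeta=y-f_{\HK}(\mu_x)$ satisfies, almost surely,
\begin{equation}\label{eq:noise}
\E\Big[e^{|\zeta|/M}-\frac{|\zeta|}{M}-1\ \Big|\ \mu_x\Big]\le\frac{\Sigma^2}{2M^2}.
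\end{equation}
\end{compactitem}

\medskip\noindent\textbf{Discussion of the assumptions:}
\begin{compactenum}
\item Each of $H$ and $\HK$ is the closed span of a continuous image of a separable space, hence is separable. The functions in $H$ are bounded and continuous, so $x\mapsto\mu_x$ is weakly measurable, and by separability it is measurable.
\item Put $\phi=\Psi(\mu_x)$ and $T=\E[\phi\otimes\phi]$, so that $\|\sqrt Tf\|_{\HK}^2=\E[f(\mu_x)^2]$. The first order conditions for $f_{\HK}$ and $f^\lambda$ are
\begin{equation}\label{eq:foc}
\E[\zeta\phi]=0,\qquad \E\big[(y-f^\lambda(\mu_x))\phi\big]=\lambda f^\lambda .
\end{equation}
Expanding the square and using the first of these gives
\begin{equation}\label{eq:excess}
\Eo[f]-\Eo[f_{\HK}]=\|\sqrt T(f-f_{\HK})\|_{\HK}^2\qquad(f\in\HK).
\end{equation}
We do not assume that $\E[\zeta\mid\mu_x]=0$.
\item The bounds are expressed through
\[
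\A(\lambda)=\|\sqrt T(f^\lambda-f_{\HK})\|_{\HK}^2,\quad
\B(\lambda)=\|f^\lambda-f_{\HK}\|_{\HK}^2,\quad
\Neff(\lambda)=\Tr[(T+\lambda)^{-1}T].
\]
If $0<\lambda\le\|T\|$ (operator norm), then $\Neff(\lambda)\ge\|T\|/(\|T\|+\lambda)\ge\frac12$.
\end{compactenum}

\section{ERROR BOUNDS AND THEIR PROOF}\label{sec:bounds}

The plan is to test the optimality condition of $\hat f$ against $\hat f-f^\lambda$. This writes the squared empirical size of $\hat f-f^\lambda$ as a sum of two terms, one for each stage of sampling. Everything random is then controlled by four averages of i.i.d.\ vectors. We state the resulting bound, deduce the theorem of \cite{szabo15} from it, and then give the proof.

\begin{theorem}
Let $s,t>0$, $0<\lambda\le\|T\|$ and $l\ge16tB_K\Neff(\lambda)/\lambda$. For every $N\ge1$, with probability at least $1-6e^{-t}-2e^{-s}$,
\begin{align*}
\Eo[\hat f]-\Eo[f_{\HK}]\le{}&\frac{6L^2C^2}{\lambda}\Big(\frac{6B_ks}{N}\Big)^h+3\A(\lambda)\\
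&+48t^2\,\frac{B_K^2\B(\lambda)+B_KM^2}{l^2\lambda}
+96t\Big[\frac{B_K\A(\lambda)}{l\lambda}+\frac{\Sigma^2\Neff(\lambda)}{l}\Big].
\end{align*}
\end{theorem}

\begin{consequence}[The main theorem of \cite{szabo15}]\label{cons}
Let $0<\eta<1$, $\delta>0$ and $C_\eta=32\log^2(6/\eta)$. If $0<\lambda\le\|T\|$ and $l\ge2C_\eta B_K\Neff(\lambda)/\lambda$, then with probability at least $1-\eta-e^{-\delta}$,
\begin{align*}
\Eo[\hat f]-\Eo[f_{\HK}]\le5\bigg\{&\frac{4L^2C^2\big(1+\sqrt{\log l+\delta}\big)^{2h}(2B_k)^h}{\lambda N^h}\Big[1+\frac{4B_K^2}{\lambda^2}\Big]+\A(\lambda)\\
&+C_\eta\Big[\frac{B_K^2\B(\lambda)}{l^2\lambda}+\frac{B_K\A(\lambda)}{4l\lambda}+\frac{B_KM^2}{l^2\lambda}+\frac{\Sigma^2\Neff(\lambda)}{l}\Big]\bigg\}.
\end{align*}
The lower bound on $N$ imposed in \cite{szabo15} is not needed.
\end{consequence}

\begin{proof}
Take $t=\log(6/\eta)>\frac32$ and $s=\delta+\log2$. Then $6e^{-t}+2e^{-s}=\eta+e^{-\delta}$, and the main theorem applies since $2C_\eta=64t^2\ge16t$. For its first term, use $6\cdot3^h\le20$ and $s\le(1+\sqrt{\log l+\delta})^2$. Next, $\Neff(\lambda)\ge\frac12$ gives $B_K/(l\lambda)\le1/(32t^2)$, so the two terms containing $\A(\lambda)$ total at most $(3+3/t)\A(\lambda)\le5\A(\lambda)$. In the remaining terms, both $48t^2$ and $96t$ are at most $160t^2=5C_\eta$.
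\end{proof}

Our only probabilistic tool is the following inequality, proved in Section~\ref{sec:bernstein}.

\begin{lemma}[Bernstein's inequality \cite{pinelis86}]\label{lem}
Let $\bar\xi$ be the average of $n$ i.i.d.\ copies of a bounded random vector $\xi$ in a separable Hilbert space, and let $\sigma,U\ge0$. Assume either
\begin{compactenum}[(i)]
\item $\E\|\xi-\E\xi\|^m\le\frac{m!}{2}\sigma^2U^{m-2}$ for all integers $m\ge2$, or
\item $\|\xi\|\le U$ almost surely and $\E\|\xi\|^2\le\sigma^2$.
\end{compactenum}
Then for each $t>0$, with probability at least $1-2e^{-t}$, we have $\|\bar\xi-\E\xi\|\le\sigma\sqrt{2t/n}+Ut/n$.
\end{lemma}

\noindent\textbf{Proof of main theorem:}
Let $\psi=(T+\lambda)^{-1/2}\phi$. Then
\begin{equation}\label{eq:psi}
\|\psi\|_{\HK}^2\le B_K/\lambda,\qquad \E\|\psi\|_{\HK}^2=\Neff(\lambda).
\end{equation}

\noindent$\bullet$ \textbf{Four averages:}
We apply Lemma~\ref{lem} to the following vectors, and write $d_j=\|\bar\xi^{(j)}-\E\xi^{(j)}\|$.
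\begin{center}
\begin{tabular}{@{}cllccc@{}}
\toprule
$j$ & $\xi^{(j)}$ & Space & Copies & $U$ & $\sigma^2$\\
\midrule
$0$ & $\big(k(\cdot,x_{i,1})\big)_{i=1}^l$ & $H^l$ & $N$ & $\sqrt{B_k}$ & $B_k$\\[2pt]
$1$ & $\psi\otimes\psi$ & Hilbert--Schmidt & $l$ & $B_K/\lambda$ & $B_K\Neff(\lambda)/\lambda$\\[2pt]
$2$ & $(f_{\HK}-f^\lambda)(\mu_x)\,\psi$ & $\HK$ & $l$ & $B_K\sqrt{\B(\lambda)/\lambda}$ & $B_K\A(\lambda)/\lambda$\\[2pt]
$3$ & $\zeta\psi$ & $\HK$ & $l$ & $M\sqrt{B_K/\lambda}$ & $\Sigma^2\Neff(\lambda)$\\
\bottomrule
\end{tabular}
\end{center}
In row $0$ we condition on $\bz$, give $H^l$ the squared norm $\frac1l\sum_i\|v_i\|_H^2$, and form the $n$th copy from the $n$th point of every bag. Condition (ii) holds, and
\[
d_0^2=\frac1l\sum_{i=1}^l\|\mu_{\hat x_i}-\mu_{x_i}\|_H^2 .
\]
In the other rows the copies come from the pairs $(x_i,y_i)$. Rows $1$ and $2$ satisfy (ii) by \eqref{eq:psi}, because $(f_{\HK}-f^\lambda)(\mu_x)^2$ is at most $B_K\B(\lambda)$ and has mean $\A(\lambda)$. Row $3$ is centred by \eqref{eq:foc}. It satisfies (i) by \eqref{eq:psi}, because keeping one term of the exponential series in \eqref{eq:noise} gives $\E[|\zeta|^m\mid\mu_x]\le\frac{m!}{2}\Sigma^2M^{m-2}$.

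Use the lemma with parameter $s$ in row $0$ and $t$ in the other rows. All four conclusions hold together with probability at least $1-6e^{-t}-2e^{-s}$, and they imply
\begin{gather}
d_0^2\le\frac{6B_ks}{N},\qquad d_1\le\sqrt{\tfrac18}+\tfrac18<\tfrac12,\label{eq:d01}\\
(d_2+d_3)^2\le4t^2\,\frac{B_K^2\B(\lambda)+B_KM^2}{l^2\lambda}+8t\Big[\frac{B_K\A(\lambda)}{l\lambda}+\frac{\Sigma^2\Neff(\lambda)}{l}\Big].\label{eq:d23}
\end{gather}
For $d_0$ we used $(\sqrt2+1)^2\le6$ if $s\le N$, and the trivial bound $d_0^2\le4B_k$ if $s>N$. For $d_1$ we used the condition on $l$ and $\Neff(\lambda)\ge\frac12$. For \eqref{eq:d23} we used $(a_1+\dots+a_4)^2\le4\sum_ja_j^2$. The rest of the proof is deterministic.

\medskip\noindent$\bullet$ \textbf{The identity:}
Give $\R^l$ the inner product $\ip{a}{b}_l=\frac1l\sum_ia_ib_i$, and put $\by=(y_i)_{i=1}^l$. Define the true and the observed sampling operators, and their difference, by
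\[
Sf=\big(f(\mu_{x_i})\big)_{i=1}^l,\qquad \hat Sf=\big(f(\mu_{\hat x_i})\big)_{i=1}^l,\qquad D=\hat S-S .
\]
Let $u=\hat f-f^\lambda$, and let $r=\by-\hat S\hat f$ be the training residual. At $\hat f$, the objective in \eqref{eq:merr} has zero derivative in the direction $u$, and it is no larger than at $f=0$. Thus
\begin{equation}\label{eq:opt}
\lambda\ip{\hat f}{u}_{\HK}=\ip{r}{\hat Su}_l,\qquad \|r\|_l^2+\lambda\|\hat f\|_{\HK}^2\le C^2 .
\end{equation}
Take the inner product of $Su=(\by-Sf^\lambda)-r-D\hat f$ with $Su$, and add $\lambda\|u\|_{\HK}^2=\ip{r}{\hat Su}_l-\lambda\ip{f^\lambda}{u}_{\HK}$. With $Q=(\|Su\|_l^2+\lambda\|u\|_{\HK}^2)^{1/2}$, the result is
\begin{equation}\label{eq:identity}
\boxed{\;Q^2=\underbrace{\ip{\by-Sf^\lambda}{Su}_l-\lambda\ip{f^\lambda}{u}_{\HK}}_{I_1}
\;+\;\underbrace{\ip{r}{Du}_l-\ip{D\hat f}{Su}_l}_{I_2}.\;}
\end{equation}

\noindent$\bullet$ \textbf{First stage:}
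Let $v=(T+\lambda)^{1/2}u$, so that $u(\mu_x)=\ip{v}{\psi}_{\HK}$ and $\|v\|_{\HK}^2=\E[u(\mu_x)^2]+\lambda\|u\|_{\HK}^2$, the expectation being over $(x,y)$ only. Then
\[
Q^2-\|v\|_{\HK}^2=\big\langle v,(\bar\xi^{(1)}-\E\xi^{(1)})v\big\rangle_{\HK}\ge-d_1\|v\|_{\HK}^2 ,
\]
and $d_1<\frac12$ gives
\begin{equation}\label{eq:compare}
\|\sqrt Tu\|_{\HK}\le\|v\|_{\HK}\le\sqrt2\,Q .
\end{equation}
The vector $\xi=\xi^{(2)}+\xi^{(3)}=(y-f^\lambda(\mu_x))\psi$ satisfies $\ip{\bar\xi}{v}_{\HK}=\ip{\by-Sf^\lambda}{Su}_l$ and, by \eqref{eq:foc}, $\ip{\E\xi}{v}_{\HK}=\lambda\ip{f^\lambda}{u}_{\HK}$. Hence
\[
I_1=\ip{\bar\xi-\E\xi}{v}_{\HK}\le\sqrt2\,(d_2+d_3)\,Q .
\]

\noindent$\bullet$ \textbf{Second stage:}
Put $\varepsilon=Ld_0^h$. By the H\"older property of $\Psi$ and the concavity of $a\mapsto a^h$, every $f\in\HK$ satisfies
\[
\|Df\|_l^2\le\|f\|_{\HK}^2\,\frac{L^2}{l}\sum_{i=1}^l\|\mu_{\hat x_i}-\mu_{x_i}\|_H^{2h}\le\varepsilon^2\|f\|_{\HK}^2 .
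\]
The Cauchy--Schwarz inequality, first in $\R^l$ and then in $\R^2$, and the second part of \eqref{eq:opt} now give
\[
I_2\le\frac{\varepsilon}{\sqrt\lambda}\Big(\|r\|_l\cdot\sqrt\lambda\|u\|_{\HK}+\sqrt\lambda\|\hat f\|_{\HK}\cdot\|Su\|_l\Big)\le\frac{\varepsilon C}{\sqrt\lambda}\,Q .
\]

\noindent$\bullet$ \textbf{Combining the two stages:}
By \eqref{eq:identity}, $Q\le\sqrt2(d_2+d_3)+\varepsilon C/\sqrt\lambda$. Therefore \eqref{eq:excess}, the triangle inequality and \eqref{eq:compare} yield
\[
\Eo[\hat f]-\Eo[f_{\HK}]\le\Big(\sqrt{\A(\lambda)}+\sqrt2\,Q\Big)^2
\le3\A(\lambda)+12(d_2+d_3)^2+\frac{6L^2C^2d_0^{2h}}{\lambda}.
\]
Substituting \eqref{eq:d01} and \eqref{eq:d23} proves the theorem.\hfill$\square$

\medskip\noindent\textbf{Remarks:}
\begin{compactenum}
\item The two displays of the second stage replace the four perturbation estimates of \cite{szabo15}. Neither the one-stage estimator nor the covariance operator of the observed bags appears, and no random operator is inverted. The bound on $I_2$ is linear in $Q$ whatever the size of $\varepsilon$, which explains why $N$ is unrestricted.
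\item Independence between different bags serves only to save a logarithm. Without it, Lemma~\ref{lem} can be applied to each bag separately. A union bound then gives the main theorem with $s+\log l$ in place of $s$ in its first term. This still implies Consequence~\ref{cons}, as $\delta+\log2+\log l\le(1+\sqrt{\log l+\delta})^2$.
\item The bag term has order $1/(\lambda N^h)$, against $\log^h(l)/(\lambda^3N^h)$ in \cite{szabo15}. The learning rates that follow from this improvement are known for well-specified models, up to a logarithm in the bag size \cite{szabo16} and in expectation \cite{fang20}. We make no claim to them.
\end{compactenum}

\section{CONCLUSION}

We proved the excess risk bound of \cite{szabo15}, with its constants and without its condition on the bag size, from the identity \eqref{eq:identity} and Bernstein's inequality. No earlier result on ridge regression was invoked. The bags entered only through the operator norm of $\hat S-S$, so the same argument applies to any other approximation of the inputs for which that norm can be bounded.

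\appendix
\section{SUPPLEMENTARY MATERIAL}

\subsection{Proof of Bernstein's Inequality (Lemma~\ref{lem})}\label{sec:bernstein}

Under (ii) we have $\E\|\xi-\E\xi\|^m\le\sigma^2(2U)^{m-2}$, and $2^{m-2}\le m!/2$. So it is enough to treat (i). We may take $\sigma>0$, as otherwise $\xi$ is constant.

For vectors $v,w$ write $p=\|v\|$, $q=\|w\|$ and $\ip{v}{w}=\gamma pq$ with $|\gamma|\le1$. Then
\[
\|v+w\|^2=\frac{1+\gamma}{2}(p+q)^2+\frac{1-\gamma}{2}(p-q)^2 .
\]
The function $a\mapsto\cosh\sqrt a$ is convex on $[0,\infty)$, since its power series has nonnegative coefficients. Hence
\[
\cosh\|v+w\|\le\cosh p\cosh q+\gamma\sinh p\sinh q\le(e^q-q)\cosh p+\frac{\sinh p}{p}\ip{v}{w},
\]
where the second step uses $\gamma\sinh p\,(\sinh q-q)\le\cosh p\,(\sinh q-q)$, and the last term is $0$ if $p=0$.

That last term has mean zero when $w$ is centred and independent of $v$. Fix $a>U$, and add the $n$ copies of $w=(\xi-\E\xi)/a$ one at a time. This gives
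\[
\E\cosh\Big(\frac na\|\bar\xi-\E\xi\|\Big)\le\Big(\E\big[e^{\|w\|}-\|w\|\big]\Big)^n
\le\Big(1+\sum_{m\ge2}\frac{\sigma^2U^{m-2}}{2a^m}\Big)^n\le\exp\Big(\frac{n\sigma^2}{2a(a-U)}\Big).
\]
Since $e^z\le2\cosh z$, Markov's inequality shows that with probability at least $1-2e^{-t}$,
\[
\|\bar\xi-\E\xi\|\le\frac{at}{n}+\frac{\sigma^2}{2(a-U)} .
\]
The choice $a=U+\sigma\sqrt{n/(2t)}$ makes the right-hand side equal to $\sigma\sqrt{2t/n}+Ut/n$.\hfill$\square$

\end{document}
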